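\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Arbitrarily many standing waves for an attractive critical system in $\R^4$ with large potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system
\[
\begin{cases}
-\Delta u+(V_1(x)+\lambda)u=\mu_1u^3+\beta uv^2,& x\in\R^4,\\
-\Delta v+(V_2(x)+\lambda)v=\mu_2v^3+\beta vu^2,& x\in\R^4,
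\end{cases}
\]
where $\beta>\max\{\mu_1,\mu_2\}$ and $0\le V_j\in L^2(\R^4)$. Guo, Li, Luo and Molle found two positive solutions when both $\lambda>0$ and the norms $\|V_j\|_{L^2}$ are small. With no bound on these norms and no symmetry, we prove that the number of positive solutions tends to infinity as $\lambda\to0$ and is infinite for $\lambda=0$. It suffices that $V_1+V_2$ be bounded away from zero on some ball, or that $0\not\equiv(1+|x|^2)(V_1+V_2)\in L^4(\R^4)$. The same conclusion holds for the scalar equation of Benci and Cerami in $\R^4$.
\end{abstract}

\noindent{\it Keywords:} Schr\"odinger system, Critical exponent, Multiple positive solutions, Linking.\\
{\bf 2020 Mathematics Subject Classification:} 35B33, 35J47, 35J50.

\section{Introduction and main results}

This paper concerns the number of positive solutions of
\begin{equation}\label{S}
\begin{cases}
-\Delta u+(V_1(x)+\lambda)u=\mu_1u^3+\beta uv^2,& x\in\R^4,\\
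-\Delta v+(V_2(x)+\lambda)v=\mu_2v^3+\beta vu^2,& x\in\R^4,
\end{cases}
\end{equation}
with $\mu_1,\mu_2,\beta>0$ and $\lambda\ge0$. A solution gives a standing wave $(e^{i\lambda t}u,e^{i\lambda t}v)$ of two cubic Schr\"odinger equations with attractive coupling. In $\R^4$ the cubic terms have critical Sobolev growth. Throughout, $\beta>\max\{\mu_1,\mu_2\}$, $V:=V_1+V_2$, and

\smallskip
\noindent$(A_1)$ \ $V_1,V_2\ge0$ and $V\not\equiv0$;\\
$(A_2)$ \ $V_1,V_2\in L^2(\R^4)$.
\smallskip

\noindent Under these assumptions there is no ground state, so solutions must be sought at higher energy levels.

For the scalar equation with $\lambda=0$, Benci and Cerami \cite{BC} found a positive solution when the potential is bounded away from zero on a ball and has small $L^{N/2}$ norm. Liu and Liu \cite{LL} obtained a positive solution of \eqref{S} for $\lambda=0$ under a smallness condition $(A_3)$. This condition bounds a weighted mean of $\|V_1\|_{L^2}$ and $\|V_2\|_{L^2}$ by a constant not exceeding $(\sqrt2-1)\cS$, where $\cS$ is the Sobolev constant. For small $\lambda>0$, Guo, Li, Luo and Molle \cite[Theorem 1.1]{GLLM} proved that $(A_1)$--$(A_2)$ give one positive solution and $(A_1)$--$(A_3)$ give two.

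Two kinds of results are available for large potentials. For the scalar equation on a closed manifold, with coercive linear part, one positive solution was found by Bahri and Brezis \cite{BB} for bounded potentials in dimensions $3,4,5$, and recently by Chen and Ma \cite{CM} for smooth potentials in all higher dimensions. Infinitely many positive solutions have been constructed for regular potentials with symmetries: see \cite{CWY,PWY} for $N\ge5$, \cite{VW} for $N=4$, and \cite{CPV} for systems.

We need neither smallness nor symmetry. Put
\[
\cG=\Big\{x\in\R^4:\ \int_{\R^4}\frac{V(y)}{|x-y|^4}\,dy=+\infty\Big\}.
\]
Summing over dyadic annuli shows that $\cG$ contains every Lebesgue point of $V$ at which $V>0$. We shall assume \emph{one} of the following:

\smallskip
\noindent$(A_4)$ \ $\cG$ contains a ball;\\
$(A_5)$ \ $(1+|x|^2)V\in L^4(\R^4)$.
\smallskip

A non-negative finite-energy solution is called \emph{semi-trivial} if exactly one component vanishes identically, and \emph{positive} if neither does. In the latter case $u,v>0$ a.e.\ by the strong maximum principle \cite{BP}, and everywhere if $V\in L^q_{\rm loc}$ for some $q>2$ \cite[Proposition 1.2]{GLLM}.

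\begin{thm}\label{main}
Let $\beta>\max\{\mu_1,\mu_2\}$. Assume $(A_1)$, $(A_2)$, and either $(A_4)$ or $(A_5)$. For every $m\ge1$ there is $\lambda_m>0$ such that, for all $\lambda\in[0,\lambda_m)$, system \eqref{S} has at least $m$ positive solutions with pairwise different energies. In particular, it has infinitely many positive solutions for $\lambda=0$.
\end{thm}

\begin{cor}\label{scalar}
Let $0\le V\in L^2(\R^4)$, $V\not\equiv0$, satisfy $(A_4)$ or $(A_5)$. The number of positive finite-energy solutions of $-\Delta u+(V+\lambda)u=u^3$ in $\R^4$ is infinite for $\lambda=0$ and tends to infinity as $\lambda\to0^+$.
\end{cor}

\begin{rem}
Condition $(A_4)$ holds if $V$ is bounded away from zero on some ball, as in \cite{BC}, whatever its singularities and decay elsewhere. Thus the theorem covers \emph{all continuous or lower semicontinuous potentials satisfying $(A_1)$--$(A_2)$}. Condition $(A_5)$ covers, for instance, all bounded measurable potentials with compact support.
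\end{rem}

\begin{rem}
Some restriction on $\lambda$ is necessary. For $V_j\in C^1_c(\R^4)$ and $\lambda>0$, the Pohozaev identity reads
\[
\int(2\lambda+2V_1+x\cdot\nabla V_1)u^2+\int(2\lambda+2V_2+x\cdot\nabla V_2)v^2=0,
\]
which excludes nonzero solutions for large $\lambda$.
\end{rem}

\begin{rem}
We have not proved Theorem \ref{main} under $(A_1)$--$(A_2)$ alone. The remaining potentials have essential infimum zero on every ball and also violate $(A_5)$. For them our argument adds nothing to \cite{GLLM}.
\end{rem}

Let $c_\infty$ be the energy of one bubble. We build a linking at a level slightly above $kc_\infty$, with $k$ large. The excess over $kc_\infty$ is positive and as small as we like, and this distinguishes the solutions from one another. The use of many interacting bubbles goes back to Bahri and Coron \cite{BCo} and to \cite{BB}. Pairing bubbles on a family of curves, modulo $2$, with a compact family of separated configurations is the scheme of Chen and Ma \cite{CM}, the work closest to ours in method. The configurations of iterated antipodal pairs that we use are classical; see \cite{BCCLZ}. Two further ingredients are needed here. An estimate for the X-ray transform controls potentials that are merely in $L^2$. A perturbation of the functional yields Palais--Smale sequences with no semi-trivial bubbles, and leaves only finitely many semi-trivial energy levels to be avoided.

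Section 2 fixes the setting, and Section 3 treats compactness. Section 4 contains the energy estimates and an intersection lemma. These are combined in Section 5.

\section{Variational framework}

We write $w=(u,v)$ and $w^+=(u^+,v^+)$. Integrals are over $\R^4$ unless stated otherwise, and $\|\cdot\|_p$ is the $L^p$ norm. Let $H_0=D^{1,2}(\R^4)\times D^{1,2}(\R^4)$, with $\|w\|^2=\int(|\nabla u|^2+|\nabla v|^2)$. Orthogonality always refers to this norm. For $\lambda>0$ let $H_\lambda=H^1(\R^4)\times H^1(\R^4)$. For $\lambda\ge0$ set
\[
q_{j,\lambda}(\varphi)=\int\big(|\nabla\varphi|^2+(V_j+\lambda)\varphi^2\big),\qquad
\|w\|_{H_\lambda}^2=q_{1,\lambda}(u)+q_{2,\lambda}(v).
\]
With $G(w)=\frac14(\mu_1u^4+2\beta u^2v^2+\mu_2v^4)$, define
\[
I_\lambda(w)=\frac12\|w\|_{H_\lambda}^2-\int G(w^+),\qquad J(w)=\frac12\|w\|^2-\int G(w).
\]
The critical points of $I_\lambda$ are the non-negative solutions of \eqref{S}, and
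\begin{equation}\label{hom}
4I_\lambda(w)-I_\lambda'(w)w=\|w\|_{H_\lambda}^2,\qquad I_\lambda(w)-\tfrac12I_\lambda'(w)w=\int G(w^+).
\end{equation}

The functions $U_{\delta,y}(x)=2^{3/2}\delta/(\delta^2+|x-y|^2)$ satisfy $-\Delta U_{\delta,y}=U_{\delta,y}^3$ and $\int U_{\delta,y}^4=\cS^2$. Put $U=U_{1,0}$ and
\[
\kappa_1=\frac{\beta-\mu_2}{\beta^2-\mu_1\mu_2},\quad \kappa_2=\frac{\beta-\mu_1}{\beta^2-\mu_1\mu_2},\quad
\e=(\sqrt{\kappa_1},\sqrt{\kappa_2}),\quad c_\infty=\tfrac14|\e|^2\cS^2 .
\]
Then $\nabla G(\e)=\e$, $G(\e)=|\e|^2/4$ and $J(\e U_{\delta,y})=c_\infty$. We quote two facts, from \cite[Lemma 2.5]{LL} and \cite[Lemma 2.9]{GLLM} respectively.

\begin{lem}\label{known}
$(a)$ Every positive solution $w\in H_0$ of $-\Delta w=\nabla G(w)$ has the form $\e U_{\delta,y}$.

$(b)$ For $\Lambda>0$, the only solution $w\in H^1\times H^1$ of $-\Delta w+\Lambda w=\nabla G(w)$ is $w=0$.
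\end{lem}

Let $T_{\delta,y}$ be the span of $\e U_{\delta,y}$, $\e\,\delta\partial_\delta U_{\delta,y}$ and $\e\,\delta\partial_{y_h}U_{\delta,y}$, $1\le h\le4$. These six generators are mutually orthogonal, and their norms do not depend on $(\delta,y)$.

\begin{lem}\label{coer}
There is $\vartheta<1$ such that $\int U^2D^2G(\e)[\phi,\phi]\le\vartheta\|\phi\|^2$ for all $\phi\perp T_{1,0}$.
\end{lem}

\begin{proof}
The matrix $D^2G(\e)$ has the eigenvalue $3$ in the direction $\e$. Computing its trace gives the other eigenvalue, $\nu=3-2\beta(\kappa_1+\kappa_2)$. Since $\beta(\kappa_1+\kappa_2)>\mu_1\kappa_1+\beta\kappa_2=1$, we have $\nu<1$. The first three eigenvalues of $-\Delta\psi=\Lambda U^2\psi$ in $D^{1,2}$ are $1,3,6$. The first two eigenspaces are spanned by $U$ and by its derivatives in $\delta,y$; see \cite{BE}. Splitting $\phi$ along $\e$ and $\e^\perp$, we may take $\vartheta=\max\{1/2,\nu\}$.
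\end{proof}

\section{A global compactness result}

We shall work with solutions satisfying
\begin{equation}\label{stab}
\beta\int v^2\varphi^2\le q_{1,\lambda}(\varphi),\qquad \beta\int u^2\varphi^2\le q_{2,\lambda}(\varphi)\qquad\forall\varphi\in C_c^\infty(\R^4).
\end{equation}
Given $\lambda_n\ge0$, call a sequence of non-negative $w_n\in H_{\lambda_n}$ \emph{admissible at level $d$} if
\begin{itemize}
\item $I_{\lambda_n}(w_n)\to d$ and $\|I'_{\lambda_n}(w_n)\|_{H_{\lambda_n}^*}\to0$;
\item \eqref{stab} holds for $w_n$ and $\lambda_n$ with the right-hand sides multiplied by $1+o(1)$, where $o(1)$ is independent of $\varphi$.
\end{itemize}

\begin{thm}\label{split}
Let $\lambda_n\to\lambda$ and let $\{w_n\}$ be admissible at level $d$. Along a subsequence, $w_n\rightharpoonup w^0$ in $H_0$, where $w^0\in H_\lambda$ is a non-negative solution of \eqref{S} satisfying \eqref{stab}, and
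\[
d=I_\lambda(w^0)+\ell c_\infty\quad\text{for some integer }\ell\ge0 .
\]
If $u_n\equiv0$ for all $n$, or $v_n\equiv0$ for all $n$, then $\ell=0$ and $w_n\to w^0$ in $L^4$.
\end{thm}

\begin{proof}
By \eqref{hom}, $\|w_n\|_{H_{\lambda_n}}$ is bounded and $\int G(w_n)\to d$. We use the profile decomposition of bounded sequences in $H_0$ \cite{So,Ge}. Along a subsequence there are $w^i\in H_0$, $i\ge0$, and rescalings $R_n^i\varphi=(\delta_n^i)^{-1}\varphi((\cdot-y_n^i)/\delta_n^i)$, with $R_n^0={\rm Id}$, such that
\[
(R_n^i)^{-1}w_n\rightharpoonup w^i,\qquad \lim_{L\to\infty}\limsup_{n\to\infty}\Big\|w_n-\sum_{i\le L}R_n^iw^i\Big\|_4=0 ,
\]
and for $i\ne j$ the parameters of $(R_n^i)^{-1}R_n^j$ leave every compact subset of $(0,\infty)\times\R^4$. Mixed quartic terms therefore tend to zero, and $d=\sum_{i\ge0}\int G(w^i)$.

Passing to the limit with fixed test functions shows that $w^0\in H_\lambda$ solves \eqref{S} and satisfies \eqref{stab}. Hence $I_\lambda(w^0)=\int G(w^0)$.

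Let $i\ge1$ and $w^i\ne0$. Since $\lambda_n\|w_n\|_2^2$ is bounded, so is $\lambda_n(\delta_n^i)^2$, and we may assume that it tends to $\Lambda\ge0$. If $\Lambda>0$, then $w^i\in L^2$. For $\varphi\in C_c^\infty$ we have $\|VR_n^i\varphi\|_{4/3}\to0$, as one sees by approximating $V$ in $L^2$ by functions in $C_c$. Testing with $R_n^i\varphi$ gives $-\Delta w^i+\Lambda w^i=\nabla G(w^i)$, so $\Lambda=0$ by Lemma \ref{known}$(b)$. The same test functions give
\[
\beta\int(u^i)^2\varphi^2\le\int|\nabla\varphi|^2,
\]
and this extends to all $\varphi\in D^{1,2}$. If $v^i=0$, the choice $\varphi=u^i$ yields $\beta\|u^i\|_4^4\le\mu_1\|u^i\|_4^4$, which is false. Likewise $u^i\ne0$. By Lemma \ref{known}$(a)$, $\int G(w^i)=c_\infty$. Thus only finitely many profiles are nonzero, and all assertions follow.
\end{proof}

To produce admissible sequences we put, for $0<\eps\le1$,
\[
G_\eps(w)=G(w^+)+\frac\eps4\big((u+v)^+\big)^4,\qquad I_{\lambda,\eps}(w)=\frac12\|w\|_{H_\lambda}^2-\int G_\eps(w).
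\]

\begin{lem}\label{adm}
Fix $\lambda\ge0$. Suppose that $\eps_n\to0^+$, $d_n\to d$, and each $I_{\lambda,\eps_n}$ has a Palais--Smale sequence at level $d_n$. Then there is an admissible sequence at level $d$, with $\lambda_n\equiv\lambda$.
\end{lem}

\begin{proof}
Choose $\tilde w_n$ with $|I_{\lambda,\eps_n}(\tilde w_n)-d_n|+\|I'_{\lambda,\eps_n}(\tilde w_n)\|\le\eps_n^2$. As in \eqref{hom}, this sequence is bounded. Let $w_n=\tilde w_n-\nabla I_{\lambda,\eps_n}(\tilde w_n)$, the gradient being taken in $H_\lambda$. Dropping the index $n$, we have
\[
-\Delta v+(V_2+\lambda)v=f:=\partial_vG_\eps(\tilde w)\ge0,
\]
and similarly for $u$. So $w\ge0$ and $\|w-\tilde w\|_{H_\lambda}\le\eps^2$, and $\{w_n\}$ is a Palais--Smale sequence for $I_\lambda$ at level $d$.

Let $r=|w-\tilde w|$. There is $C_0\ge1$, independent of $\eps$, with $|\nabla G_\eps(\tilde w)-\nabla G_\eps(w)|\le C_0|w|^2r$ wherever $r\le|w|$. Also $\partial_vG_\eps(w)\ge\beta u^2v+\eps|w|^3$. Hence
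\[
f\ge\beta u^2v+\tfrac\eps2|w|^3>0\qquad\text{on }E=\{2C_0r<\eps|w|\}.
\]
Test the equation for $v$ with $\varphi^2/(v+\tau)$, where $\tau>0$. Picone's inequality $\nabla v\cdot\nabla(\varphi^2/(v+\tau))\le|\nabla\varphi|^2$ gives $\int f\varphi^2/(v+\tau)\le q_{2,\lambda}(\varphi)$. Letting $\tau\downarrow0$, we obtain $\beta\int_Eu^2\varphi^2\le q_{2,\lambda}(\varphi)$. Outside $E$ we have $u\le2C_0r/\eps$, so
\[
\int_{\R^4\setminus E}u^2\varphi^2\le C\eps^{-2}\|r\|_4^2\|\varphi\|_4^2\le C\eps^2q_{2,\lambda}(\varphi).
\]
The other inequality in \eqref{stab} is treated in the same way.
\end{proof}

\begin{lem}\label{gap}
There is $\eta_0\in(0,c_\infty)$ such that, for $\lambda=0$, no semi-trivial solution satisfying \eqref{stab} has energy in $c_\infty\Z+(0,\eta_0]$.
\end{lem}

\begin{proof}
It suffices to show that these solutions have finitely many energies. Let $K$ be the set of $u\ge0$ such that $(u,0)$ solves \eqref{S} and satisfies \eqref{stab}, with $\lambda=0$. Taking $\varphi=u$ by density, we get
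\[
\beta\|u\|_4^4\le q_{2,0}(u)\le\mu_1\|u\|_4^4+\|V_2\|_2\|u\|_4^2 .
\]
So the energy is bounded on $K$. By Theorem \ref{split}, $K$ is compact in $L^4$, and then in $D^{1,2}$ by the equation.

The elements of $K$ are critical points of the polynomial $F(u)=\frac12q_{1,0}(u)-\frac{\mu_1}4\int u^4$, whose Hessian is the identity minus a compact operator. Near a critical point, Lyapunov--Schmidt reduction identifies the critical points and values of $F$ with those of a real analytic function $f$ of finitely many variables. The \L ojasiewicz inequality \cite{Lo} states that $|f(x)-f(x_0)|^\alpha\le C|\nabla f(x)|$ near $x_0$, for some $\alpha\in(0,1)$. Hence $F$ is locally constant on $K$, and $F(K)$ is finite. Solutions $(0,v)$ are handled in the same way.
\end{proof}

\section{Main tools and basic estimates}

\subsection{Bubbles centred in $\cG$}\label{dual}

In this subsection $k\ge2$ is fixed, and constants may depend on it. We are given:
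\begin{itemize}
\item a closed smooth manifold $\Omega$ and smooth maps $x_1,\dots,x_k:\Omega\to\R^4$ with values in $\cG$, such that $x_i(\omega)\ne x_j(\omega)$ for all $\omega$ and $i\ne j$;
\item a group $\Gamma$ of permutations of the indices, acting smoothly on $\Omega$, with $x_{gi}(g\omega)=x_i(\omega)$.
\end{itemize}
This action is free, because the $x_i(\omega)$ are distinct. For small $\delta_0>0$ let
\[
\cP=\big(\Omega\times(0,\delta_0]^k\big)/\Gamma ,
\]
where $\Gamma$ permutes the last $k$ coordinates. For $z=[\omega,\delta_1,\dots,\delta_k]\in\cP$ put
\[
U_i=U_{\delta_i,x_i(\omega)},\qquad w_z=\e\sum_iU_i,\qquad T_z=\sum_iT_{\delta_i,x_i(\omega)},\qquad\bar\delta=\max_i\delta_i .
\]
The centres stay uniformly apart, so generators belonging to different $i$ become orthogonal as $\bar\delta\to0$. Thus the spaces $T_z$ form a vector bundle of rank $6k$ over $\cP$.

\begin{lem}\label{lower}
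There is $c_0>0$ such that, if $\rho$ and $\delta_0$ are small enough,
\[
I_0(w_z+\phi)\ge kc_\infty+c_0\|\phi\|^2+\bar\delta^2\qquad\text{for }z\in\cP,\ \phi\perp T_z,\ \|\phi\|\le\rho .
\]
\end{lem}

\begin{proof}
Let $i\ne j$, and take a ball about $x_j$ of small fixed radius. We have $U_i\le C\delta_i$ on this ball and $U_j\le C\delta_j$ outside it. Therefore
\[
\int U_i^3U_j+\|U_i^2U_j\|_{4/3}\le C\bar\delta^2 .
\]
Since $J'(w_z)=-\e\,[(\sum U_i)^3-\sum U_i^3]$, it follows that $J(w_z)\ge kc_\infty-C\bar\delta^2$ and $\|J'(w_z)\|\le C\bar\delta^2$.

Next take any sequence with $\bar\delta\to0$, $\phi\perp T_z$ and $\|\phi\|=1$. Along a subsequence, let $\phi^i$ be the weak limit of $\delta_i\phi(x_i+\delta_i\,\cdot)$. Then $\phi^i\perp T_{1,0}$. Moreover $\sum\|\phi^i\|^2\le1$, because for each $A$ the balls $B_{A\delta_i}(x_i)$ are eventually disjoint. As $\|U_iU_j\|_2\to0$ for $i\ne j$, Lemma \ref{coer} gives
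\[
\int\Big(\sum_iU_i\Big)^2D^2G(\e)[\phi,\phi]\longrightarrow\sum_i\int U^2D^2G(\e)[\phi^i,\phi^i]\le\vartheta .
\]
Hence $J''(w_z)[\phi,\phi]\ge\frac{1-\vartheta}2\|\phi\|^2$ on $T_z^\perp$ when $\delta_0$ is small. By Taylor's formula, for small $\rho$,
\[
J(w_z+\phi)\ge kc_\infty-C\bar\delta^2+2c_0\|\phi\|^2,\qquad c_0=\tfrac{1-\vartheta}{16}.
\]

Write $w_z+\phi=(u,v)$. We use $G(w^+)\le G(w)$ and $(a+b)^2\ge a^2/2-b^2$. For $0<\tau\le1$ and every $i$,
\[
(I_0-J)(w_z+\phi)\ge\frac\tau2\int(V_1u^2+V_2v^2)\ge\frac\tau4\min\{\kappa_1,\kappa_2\}\int VU_i^2-C\tau\|\phi\|^2 .
\]
Fix $\tau$ with $C\tau\le c_0$. As $\delta\downarrow0$, the continuous functions
\[
x\mapsto\delta^{-2}\int VU_{\delta,x}^2=8\int\frac{V(y)\,dy}{(\delta^2+|x-y|^2)^2}
\]
increase to $+\infty$ on $\cG$. By Dini's theorem they do so uniformly on the compact set of centres. Choosing $i$ with $\delta_i=\bar\delta$ and decreasing $\delta_0$ finishes the proof.
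\end{proof}

\begin{lem}\label{unique}
Let $\rho$ and $\delta_0$ be small enough. Suppose that $z\in\cP$, $|t_j-1|\le\frac12$, $\delta_j'>0$, $y_j\in\R^4$, and that
\[
\phi=\e\sum_{j=1}^kt_jU_{\delta_j',y_j}-w_z
\]
satisfies $\|\phi\|\le2\rho$. Then, after relabelling, $\delta_i'\le2\delta_i$ and $|y_i-x_i|\le\delta_i$ for all $i$. If also $\phi\perp T_z$, then $(t_i,\delta_i',y_i)=(1,\delta_i,x_i)$ for all $i$.
\end{lem}

\begin{proof}
Consider a sequence of counterexamples with $\rho,\delta_0\to0$, and pass to subsequences. After rescaling about $(\delta_i,x_i)$, $w_z+\phi$ tends weakly to $\e U$. Each term $t_jU_{\delta_j',y_j}$ tends either strongly to a positive multiple of a bubble or weakly to zero. So for each $i$ some $j$ is of the first kind. No $j$ serves two indices $i$, because the $x_i$ stay apart. Thus each $i$ has exactly one $j$, which we call $i$. The limit of that term is $U$, so
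\[
\xi_i=\big(t_i-1,\ \delta_i'/\delta_i-1,\ (y_i-x_i)/\delta_i\big)\to0 .
\]
This proves the first assertion. Taylor's formula gives $\phi=\psi+O(|\xi|^2)$, where $\psi\in T_z$ is the combination of the generators with coefficients $\xi$. Here $|\xi|\le C\|\psi\|$. If $\phi\perp T_z$, then $|\xi|\le C|\xi|^2$, so eventually $\xi=0$.
\end{proof}

Fix $\rho,\delta_0$ as in these lemmas, with $\delta_0<1/2$, and define the bounded set
\[
\Sigma=\big\{w_z+\phi:\ z\in\cP,\ \phi\perp T_z,\ \max\{\|\phi\|/\rho,\ \bar\delta/\delta_0\}=1\big\}.
\]
Lemma \ref{lower} gives
\begin{equation}\label{Sigma}
\inf_\Sigma I_0\ge kc_\infty+\min\{c_0\rho^2,\delta_0^2\}.
\end{equation}
Let $D$ be a compact metric space and $g:D\to H_0$ a continuous map. Let $\Theta_g(\zeta,z)$ be the orthogonal projection of $g(\zeta)-w_z$ on $T_z$, and put
\[
N(g)=\{(\zeta,z)\in D\times\cP:\ \Theta_g(\zeta,z)=0,\ \|g(\zeta)-w_z\|\le\rho\}.
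\]

\begin{lem}\label{parity}
Let $\partial D\subset D$ be closed. Let $D^\circ\supset D\setminus\partial D$ be an open subset of $D$ which is a smooth manifold of dimension $5k+1-\dim\Omega$, with boundary $\partial D^\circ=D^\circ\cap\partial D$. Let $\gamma:D\to H_0$ be continuous. Suppose that $N(\gamma)$ has exactly one point with $\zeta\in\partial D$, and that this point is a nondegenerate zero of $\Theta_\gamma$ on $\partial D^\circ\times\{\bar\delta<\delta_0\}$. Then $g(D)\cap\Sigma\ne\emptyset$ for every continuous $g:D\to H_0$ with $g=\gamma$ on $\partial D$.
\end{lem}

\begin{proof}
On $N(g)$ we have
\[
\langle g(\zeta),\e U_i\rangle=\langle w_z,\e U_i\rangle\ge\|\e U_i\|^2=4c_\infty .
\]
Since $g(D)$ is compact and $U_i\rightharpoonup0$ as $\delta_i\to0$, the $\delta_i$ are bounded away from zero on $N(g)$. Hence $N(g)$ is compact.

Suppose that $g(D)$ misses $\Sigma$. Then $N(g)$ is the zero set of $\Theta_g$ on
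\[
O=\{(\zeta,z)\in D^\circ\times\cP:\ \bar\delta<\delta_0,\ \|g(\zeta)-w_z\|<\rho\},
\]
a manifold with boundary of dimension $6k+1$. So $\Theta_g$ is a continuous section of a bundle of rank $6k$, with compact zero set and exactly one zero on $\partial O$, which is nondegenerate. A sufficiently close smooth transverse section vanishes on a compact one-dimensional manifold with an odd number of boundary points. This is impossible.
\end{proof}

\subsection{Bubbles on squares}\label{squares}

In this subsection and the next, constants are independent of $k$. For $\theta\in S^3$ and $x'\in\theta^\perp$ let $X_\theta f(x')=\int_\R f(x'+s\theta)\,ds$. The following estimate is classical (cf.\ \cite{St}).

\begin{lem}\label{xray}
$X_\theta V\in L^3(\theta^\perp)$ for a.e.\ $\theta\in S^3$.
\end{lem}

\begin{proof}
For a Schwartz function $f$, the Fourier transform of $X_\theta f$ is a constant multiple of $\hat f|_{\theta^\perp}$. The embedding $\dot H^{1/2}(\R^3)\subset L^3(\R^3)$ gives
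\[
\int_{S^3}\|X_\theta f\|_3^2\,d\theta\le C\int_{S^3}\int_{\theta^\perp}|\xi|\,|\hat f(\xi)|^2\,d\xi\,d\theta=C'\|f\|_2^2 .
\]
Approximate $V$, in $L^2$ and a.e., by non-negative $f$, and apply Fatou's lemma.
\end{proof}

Assume $(A_4)$, and let $B=\overline{B_\varrho(x_0)}\subset\cG$. Choose an orthonormal basis $\theta_1,\dots,\theta_4$ with $X_{\theta_3}V,X_{\theta_4}V\in L^3$, and write $x^1,\dots,x^4$ for the coordinates. Place the origin so that $B\subset\{x^3>|x^4|\}$. For $p\in\R^2\times(0,\infty)$ consider the square
\[
Q_p=\{x:\ x^1=p^1,\ x^2=p^2,\ \max\{|x^3|,|x^4|\}=p^3\}.
\]
Its perimeter is $8p^3$. Its sides lie on lines parallel to $\theta_3$ or $\theta_4$, at distance $|p|$ from the origin.

Let $\mathcal M$ be the set of all $\zeta=(p,\delta,\{(y_i,t_i)\}_{i=1}^k)$, where $\delta>0$, the $y_i$ are distinct points of $Q_p$, $t_i\in\R$, and the $k$ pairs are unordered. With the polar angle as coordinate on $Q_p$, $\mathcal M$ is a smooth manifold of dimension $2k+4$. Number the points cyclically, let $s_i$ be the length of the arc from $y_i$ to $y_{i+1}$, and put
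\[
\cE(\zeta)=\delta^2\sum_is_i^{-2},\qquad\gamma(\zeta)=\e\sum_it_iU_{\delta,y_i}.
\]

\begin{lem}\label{upper}
There are $c_1>0$ and a nonincreasing function $\varpi$ with $\varpi(+\infty)=0$, both independent of $k$, with the following property. If $\cE(\zeta)\le1$ and all $|t_i-1|\le\frac12$, then $\delta\le8p^3k^{-3/2}$ and
\[
I_0(\gamma(\zeta))\le kc_\infty+\varpi(\max\{|p|,1/\delta\}).
\]
If moreover $\cE(\zeta)=1$ or some $|t_i-1|=\frac12$, the right-hand side can be decreased by $c_1$.
\end{lem}

\begin{proof}
For any $n$ of the arcs, H\"older's inequality gives $n\le(\sum s_i)^{2/3}(\sum s_i^{-2})^{1/3}$. Hence
\begin{equation}\label{arcs}
\text{any $n$ of the arcs have total length at least }n^{3/2}\delta .
\end{equation}
The case $n=k$ is the bound on $\delta$.

Write $U_i=U_{\delta,y_i}$, $a_i=t_iU_i$, $\sigma=\sum a_i$ and $Y=\sigma^2-\sum a_i^2=\sum_{i\ne j}a_ia_j$. We have $\int|\nabla\sigma|^2=\sum\int\sigma a_iU_i^2$ and
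\[
2\sigma a_iU_i^2=U_i^4+\sigma^2a_i^2-(U_i^2-\sigma a_i)^2 .
\]
This gives the identity
\begin{equation}\label{identity}
J(\e\sigma)=kc_\infty-\frac{|\e|^2}4\Big(\int\sigma^2Y+\sum_i\|U_i^2-\sigma a_i\|_2^2\Big).
\end{equation}
Since $\delta\le s_i$ and $|y_i-y_{i+1}|\le s_i$,
\[
\int\sigma^2Y\ge\sum_i\int_{B_\delta(y_i)}a_i^3a_{i+1}\ge C^{-1}\cE(\zeta).
\]
Since $0\le a_i(\sigma-a_i)\le Y\le\sigma^2$,
\[
|1-t_i^2|\,\cS=\|U_i^2-a_i^2\|_2\le\|U_i^2-\sigma a_i\|_2+\Big(\int\sigma^2Y\Big)^{1/2}.
\]
Thus $J(\e\sigma)\le kc_\infty$ always, and $J(\e\sigma)\le kc_\infty-c_1$ in the two boundary cases.

It remains to estimate $\int V\sigma^2$. Let $L=a+\R\theta$ be the line containing a side of $Q_p$, where $\theta\in\{\theta_3,\theta_4\}$, $a\perp\theta$ and $|a|=|p|$. Let $d={\rm dist}(x,L)$. Count the points of that side in each direction from the projection of $x$ on $L$, starting with $n=0$. By \eqref{arcs}, the $n$th point is at distance at least $n^{3/2}\delta$ from the projection. So this side contributes to $\sigma(x)$ at most
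\[
C\sum_{n\ge0}\frac{\delta}{\delta^2+d^2+n^3\delta^2}\le\frac C\delta\Big(1+\frac d\delta\Big)^{-4/3}.
\]
Consequently $\int V\sigma^2$ is bounded by $C$ times a sum of four terms
\[
\int_{\theta^\perp}X_\theta V(x')\,K_{\delta,a}(x')\,dx',\qquad K_{\delta,a}(x')=\delta^{-2}\Big(1+\frac{|x'-a|}\delta\Big)^{-8/3}.
\]
The norm of $K_{\delta,a}$ in $L^{3/2}(\theta^\perp)$ is finite and independent of $\delta$ and $a$. Moreover
\[
K_{\delta,a}(x')\le\min\{\delta^{2/3}|x'-a|^{-8/3},\ |x'-a|^{-2}\}.
\]
So $K_{\delta,a}\to0$ in $L^1_{\rm loc}$, hence weakly in $L^{3/2}$, as $\max\{|a|,1/\delta\}\to\infty$. Since $X_\theta V\in L^3$, the lemma follows.
\end{proof}

\subsection{Bubbles on the sphere}\label{sphere}

Assume $(A_5)$. Stereographic projection identifies $D^{1,2}(\R^4)$ isometrically with $H^1(S^4)$, normed by $\int_{S^4}(|\nabla u|^2+2u^2)$, and preserves $L^4$ norms. It turns $V$ into $h=\frac14(1+|x|^2)^2V$, and $(A_5)$ says that $h\in L^4(S^4)$. For $0<\delta<1$ and $y\in S^4$ put
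\[
W_{\delta,y}(x)=\frac{\sqrt2\,\delta}{\delta^2+(1-\delta^2)|x-y|^2/4},
\]
where $|x-y|$ is the chordal distance. If $y$ projects to $\hat y\in\R^4$, then $W_{\delta,y}$ corresponds to $U_{\delta',y'}$ with
\begin{equation}\label{flat}
\delta'=\frac{\delta(1+|\hat y|^2)}{1+\delta^2|\hat y|^2},\qquad y'=\frac{(1-\delta^2)\hat y}{1+\delta^2|\hat y|^2}.
\end{equation}
The pole of the projection corresponds to $U_{1/\delta,0}$.

For distinct $y_1,\dots,y_k\in S^4$ and $|t_i-1|\le\frac12$, we now write
\[
a_i=t_iW_{\delta,y_i},\qquad d_i=\min_{j\ne i}|y_i-y_j|,\qquad \cE=\delta^2\sum_id_i^{-2},\qquad\sigma=\max_ia_i .
\]

\begin{lem}\label{upper2}
There are $\tau_0\in(0,\frac14)$, $c_2>0$ and a nonincreasing $\varpi$ with $\varpi(+\infty)=0$, all independent of $k$, such that $\cE\le\tau_0$ implies
\[
\delta\le Ck^{-3/4},\qquad I_0(\e\sigma)\le kc_\infty-c_2\Big(\cE+\sum_i(t_i-1)^2\Big)+\varpi(1/\delta).
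\]
Moreover, for fixed $k$, $\sum_ia_i-\sigma\to0$ in $H^1(S^4)$ uniformly as $\cE\to0$.
\end{lem}

\begin{proof}
Let $\mathcal L(a)=\frac12|\nabla a|^2+a^2-\frac14a^4$, so that $\int_{S^4}\mathcal L(a_i)=\frac{\cS^2}4(1-(1-t_i^2)^2)$. Partition $S^4$ into sets $E_i$ on which $\sigma=a_i$. If $\tau_0$ is small, then $E_i$ contains $B(y_i,d_i/10)$ and is disjoint from $B(y_j,d_i/10)$, where $y_j$ is a nearest neighbour of $y_i$. Outside $B(y_i,d_i/10)$, the formula for $W_{\delta,y}$ gives
\[
\tfrac12|\nabla a_i|^2+a_i^2\ge C^{-1}\delta^2|x-y_i|^{-6},\qquad a_i^4\le C\delta^4|x-y_i|^{-8}.
\]
For small $\tau_0$ the second quantity is at most the first bound. Hence $\int_{S^4\setminus E_i}\mathcal L(a_i)\ge C^{-1}\delta^2d_i^{-2}$. Since $J(\e\sigma)=|\e|^2\sum_i\int_{E_i}\mathcal L(a_i)$, we get
\[
J(\e\sigma)\le kc_\infty-c_2\Big(\cE+\sum_i(t_i-1)^2\Big).
\]

The balls $B(y_i,d_i/2)$ are disjoint, so $\sum d_i^4\le C$. The inequality $k\le(\sum d_i^4)^{1/3}(\sum d_i^{-2})^{2/3}$ then gives $\delta\le Ck^{-3/4}$. It follows that
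\[
\int_{S^4}\sigma^{8/3}\le Ck\delta^{4/3}\le C,\qquad\int_{S^4}\sigma^2\le Ck\delta^2\log\frac2\delta\le C\delta^{2/3}\log\frac2\delta .
\]
Thus $\sigma^2\rightharpoonup0$ in $L^{4/3}(S^4)$ as $\delta\to0$, and $\int_{S^4}h\sigma^2\to0$ uniformly in the other parameters. Finally,
\[
\Big\|\sum_ia_i-\sigma\Big\|_{H^1}\le\sum_i\|a_i\|_{H^1(S^4\setminus E_i)}\le C\sum_i\delta/d_i ,
\]
which proves the last assertion.
\end{proof}

\section{Proof of main results}

\begin{prop}\label{link}
Assume $(A_4)$ or $(A_5)$, and let $\eta>0$. There exist an integer $k\ge2$, a number $b\in(0,\eta)$, a compact metric space $D$ with a closed subset $\partial D$, a continuous map $\gamma:D\to H_0$ and a bounded set $\Sigma\subset H_0$ such that:

$(i)$ $\max_DI_0\circ\gamma<kc_\infty+\eta$, \ $\max_{\partial D}I_0\circ\gamma<kc_\infty+b$ \ and \ $\inf_\Sigma I_0\ge kc_\infty+3b$;

$(ii)$ $g(D)\cap\Sigma\ne\emptyset$ for every continuous $g:D\to H_0$ with $g=\gamma$ on $\partial D$.
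\end{prop}

\begin{proof}[Proof under $(A_4)$]
We use the notation of Subsection \ref{squares}, and may assume $\eta<c_1$. Fix $k=2^l$ so large that $\varpi(k^{3/4}/3)<\eta$.

\emph{Step 1: the set $\Sigma$.} Index the $k$ points by the words $i\in\{\pm1\}^l$. For each of the $k-1$ words $a$ of length $|a|<l$, including the empty word, let $h_a(i)=i_{|a|+1}$ if $i$ begins with $a$, and $h_a(i)=0$ otherwise. These are the Haar functions. Together with the constant $1$ they are orthogonal, hence linearly independent. Let $\Omega=(S^3)^{k-1}$, with points $\omega=(\omega_a)$, and put
\[
x_i(\omega)=x_0+\varrho\sum_a4^{-|a|-1}h_a(i)\,\omega_a\ \in B .
\]
If the longest common initial segment of $i\ne i'$ has length $j$, then $|x_i-x_{i'}|\ge\frac43\varrho\,4^{-j-1}$.

Let $\Gamma$ be the automorphism group of the binary tree with leaves $\{\pm1\}^l$. It has order $2^{k-1}$, and it permutes the $h_a$ up to sign, preserving $|a|$. So it acts on $\Omega$ by signed permutations, with $x_{gi}(g\omega)=x_i(\omega)$. Subsection \ref{dual} now provides $c_0,\rho,\delta_0$ and $\Sigma$. Put $3b=\min\{c_0\rho^2,\delta_0^2,\eta\}$.

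\emph{Step 2: the set $D$.} For large $R$ and small $\delta_*<\delta_0$, let
\[
D=\{\zeta\in\mathcal M:\ \cE\le1,\ \ |t_i-1|\le\tfrac12\ \forall i,\ \ |p|\le R,\ \ \delta\ge\delta_*\}.
\]
This set is compact, since $\delta\le s_i\le8p^3$. Let $\partial D$ be the subset where one of the inequalities is an equality. Let $D^\circ$ be the subset where all of them, except possibly $\delta\ge\delta_*$, are strict. Then $\dim D^\circ+\dim\Omega=(2k+4)+3(k-1)=5k+1$.

On $D$ we have $\max\{|p|,1/\delta\}\ge(|p|/\delta)^{1/2}\ge k^{3/4}/3$. Lemma \ref{upper} therefore gives $I_0\circ\gamma<kc_\infty+\eta$ on $D$, and $I_0\circ\gamma<kc_\infty$ where $\cE=1$ or some $|t_i-1|=\frac12$. Choosing $\varpi(R)<b$ and $\varpi(1/\delta_*)<b$, and recalling \eqref{Sigma}, we obtain $(i)$.

\emph{Step 3: the intersection.} Let $(\zeta,z)\in N(\gamma)$. By Lemma \ref{unique}, after relabelling, $t_i=1$, $\delta_i=\delta$ and $y_i=x_i(\omega)$ for all $i$. So all the $x_i(\omega)$ lie on $Q_p\cap B$, which is a segment parallel to $\theta_4$. By the independence of the Haar functions, $p=(x_0^1,x_0^2,x_0^3)$ and $\omega_a=\pm\theta_4$ for every $a$.

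There are $2^{k-1}$ such $\omega$. They form a single orbit, since $\Gamma$ acts freely on them and has order $2^{k-1}$. Thus $(\zeta,z)$ is determined by $\delta\le\delta_0$. We take $R>|x_0|$, and $\delta_*$ so small that this configuration has $\cE<1$ for $\delta=\delta_*$. The face $\cE=1$ is excluded, because $I_0(w_z)>kc_\infty$ by Lemma \ref{lower}. Hence $N(\gamma)$ has exactly one point with $\zeta\in\partial D$, namely the one with $\delta=\delta_*$, and it has $\zeta\in\partial D^\circ$.

At this point $\gamma(\zeta)=w_z$, and $\gamma$ is smooth nearby, since no $y_i$ is a corner of $Q_p$. The differential of $\Theta_\gamma$ along $\partial D^\circ\times\cP$ is
\[
\e\sum_i\big(\dot t_iU_i-\dot\delta_i\,\partial_\delta U_i+(\dot y_i-\dot x_i)\cdot\partial_yU_i\big)\in T_z .
\]
If it vanishes, then $\dot t_i=\dot\delta_i=0$ and $\dot y_i=\dot x_i$. Since $\dot\omega_a\perp\theta_4$, we get $\dot y_i^4=0$. The first three components of $\dot y_i$ equal $\dot p$ for all $i$, so the independence of the Haar functions gives $\dot p=0$ and $\dot\omega=0$. The zero is therefore nondegenerate, and Lemma \ref{parity} gives $(ii)$.
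\end{proof}

\begin{proof}[Proof under $(A_5)$]
We use the notation of Subsection \ref{sphere}, and may assume $\eta<c_2\tau_0$. Fix $k$ so large that $\cE\le\tau_0$ implies $\varpi(1/\delta)<\eta/2$. By $(A_1)$, $\cG$ contains $k$ distinct points $x_1,\dots,x_k$. Apply Subsection \ref{dual} with $\Omega$ a point and $\Gamma$ trivial, and define $b$ as before.

Let $D$ be the compact set of all $\zeta=(\delta,\{(y_i,t_i)\}_{i=1}^k)$, with unordered pairs, such that
\[
\cE\le\tau_0,\qquad |t_i-1|\le\tfrac12,\qquad\delta\ge\delta_* .
\]
Define $\partial D$ and $D^\circ$ as before; then $\dim D^\circ=5k+1$. Let $\tau_*<\tau_0/2$, and let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\tau_*]$ and to $0$ on $[2\tau_*,\infty)$. Put
\[
\gamma(\zeta)=\e\Big(\sigma+\chi(\cE)\Big(\sum_ia_i-\sigma\Big)\Big).
\]
This map is continuous, because $u\mapsto u^+$ is continuous in $H^1$. By Lemma \ref{upper2} we can fix $\tau_*$, independently of $\delta_*$, so that
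\[
|I_0(\gamma)-I_0(\e\sigma)|<b/2\ \text{ on }D,\qquad \Big\|\gamma-\e\sum_ia_i\Big\|\le\rho\ \text{ where }\cE\le2\tau_* .
\]
Then take $\delta_*$ with $\varpi(1/\delta_*)<\min\{b/2,2c_2\tau_*\}$. Lemma \ref{upper2} gives $(i)$. It also gives $I_0\circ\gamma<kc_\infty$ at all points of $\partial D$ except those with $\zeta\in\partial D^\circ$ and $\cE<2\tau_*$.

Let $(\zeta,z)\in N(\gamma)$ with $\zeta\in\partial D$. By Lemma \ref{lower}, $\zeta$ is one of these exceptional points. Thus $\delta=\delta_*$ and $\|\e\sum a_i-w_z\|\le2\rho$. Let $(\delta_i',y_i')$ be the Euclidean parameters of $W_{\delta_*,y_i}$. The first part of Lemma \ref{unique} gives, after relabelling, $\delta_i'\le2\delta_0<1$ and $|y_i'-x_i|\le\delta_0$.

By \eqref{flat}, $\delta_i'<1$ implies $|\hat y_i|^2<1/\delta_*$, and hence $|y_i'|\ge(1-\delta_*)|\hat y_i|$. So the $\hat y_i$ lie in a fixed bounded set, on which $\hat y\mapsto y'$ tends to the identity in $C^1$ as $\delta_*\to0$. Having chosen $\delta_0$ much smaller than the distances between the $x_i$, we conclude that $\cE\le C\delta_*^2<\tau_*$ for small $\delta_*$. Therefore $\gamma(\zeta)=\e\sum a_i$, and the second part of Lemma \ref{unique} gives
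\[
t_i=1,\qquad y_i'=x_i,\qquad\delta_i=\delta_i' .
\]
For small $\delta_*$ these equations have exactly one solution with the $\hat y_i$ in that bounded set, and it has $\zeta\in\partial D^\circ$ and $\bar\delta<\delta_0$. It is a nondegenerate zero, since $(t_i,y_i,\delta_i)\mapsto(t_i,y_i'-x_i,\delta_i'-\delta_i)$ is a local diffeomorphism there. Lemma \ref{parity} gives $(ii)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1.2}]
\phantomsection\label{Th1.2}
\renewcommand{\qedsymbol}{}
\end{proof}
\vspace{-2\baselineskip}

\noindent Let $0<\eta\le\eta_0$, with $\eta_0$ from Lemma \ref{gap}, and apply Proposition \ref{link}. We claim that for all sufficiently small $\lambda\ge0$ there is a positive solution $w_\lambda$ satisfying \eqref{stab} and
\begin{equation}\label{window}
I_\lambda(w_\lambda)\in c_\infty\Z+[b,\eta].
\end{equation}

Multiplying $\gamma$ by a cut-off function of large radius, we obtain a continuous map $\hat\gamma:D\to H^1\times H^1$ as close to $\gamma$ in $C(D,H_0)$ as we wish. Since $I_0$ is uniformly continuous on bounded sets, we may assume that:
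\begin{itemize}
\item the first two inequalities in $(i)$ hold for $\hat\gamma$;
\item $I_0\ge kc_\infty+2b$ at all points within distance $\max_D\|\gamma-\hat\gamma\|$ of $\Sigma$.
\end{itemize}
For small $\lambda\ge0$, the same two inequalities hold for $I_\lambda\circ\hat\gamma$, and hence for $I_{\lambda,\eps}\circ\hat\gamma\le I_\lambda\circ\hat\gamma$. Define
\[
d_{\lambda,\eps}=\inf\Big\{\max_DI_{\lambda,\eps}\circ g:\ g\in C(D,H_\lambda),\ g=\hat\gamma\text{ on }\partial D\Big\}.
\]
For any such $g$, the image of $g+\gamma-\hat\gamma$ meets $\Sigma$ by $(ii)$. As $\Sigma$ is bounded and $I_{\lambda,\eps}(w)\ge I_0(w)-C\eps\|w\|^4$, we obtain, for small $\eps$,
\[
\max_{\partial D}I_{\lambda,\eps}\circ\hat\gamma<kc_\infty+b\le d_{\lambda,\eps}\le kc_\infty+\eta .
\]
Since the minimax level exceeds the maximum on $\partial D$, the minimax principle \cite[Theorem 4.3]{MW} gives a Palais--Smale sequence for $I_{\lambda,\eps}$ at level $d_{\lambda,\eps}$. Let $\eps\to0$ along a sequence for which $d_{\lambda,\eps}$ converges. Lemma \ref{adm} and Theorem \ref{split} yield a non-negative solution $w_\lambda$ satisfying \eqref{stab} and \eqref{window}, with $0\le I_\lambda(w_\lambda)\le kc_\infty+\eta$. It is nonzero because $0<b<\eta<c_\infty$.

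Suppose that $w_{\lambda_n}$ is semi-trivial for some $\lambda_n\ge0$ with $\lambda_n\to0$; the constant sequence $0$ is allowed. Along a subsequence the same component vanishes and the energies converge, so the sequence is admissible. By Theorem \ref{split}, its limit is a semi-trivial solution for $\lambda=0$ which satisfies \eqref{stab} and has energy in $c_\infty\Z+[b,\eta]$. This contradicts Lemma \ref{gap}, and the claim is proved.

Apply the claim with $\eta_1=\eta_0$, obtaining $b_1$, then with $\eta_2<b_1$, and so on, $m$ times. The intervals $[b_j,\eta_j]\subset(0,c_\infty)$ are disjoint. For $\lambda$ below all $m$ thresholds, we obtain $m$ positive solutions whose energies are distinct modulo $c_\infty$. This proves Theorem \ref{main}.\hfill$\square$

\begin{proof}[Proof of Corollary \ref{scalar}]
Apply Theorem \ref{main} with $\mu_1=\mu_2=1$, $\beta=3$ and both potentials equal to the given one. The solutions constructed above satisfy \eqref{stab}. The difference $\psi=u-v$ solves the scalar equation, so $q_{1,\lambda}(\psi)=q_{2,\lambda}(\psi)=\int\psi^4$. Taking $\varphi=\psi$ in \eqref{stab}, by density, and adding the two inequalities gives
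\[
3\int\psi^4\le3\int(u^2+v^2)\psi^2\le2\int\psi^4 .
\]
Hence $u=v$, and $2u$ is a positive solution of the scalar equation. Different solutions of the system give different functions $2u$.
\end{proof}

\end{document}
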